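\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}

\begin{document}
\title{Rigid modules and complexes for quivers over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey classified the rigid representations of a quiver by finitely generated projective modules over a commutative ring. We show that over every regular ring the projectivity is automatic, and that the classification extends to all rigid bounded complexes. The same holds over complete intersections if second self-extensions also vanish, and over arbitrary commutative rings for presilting complexes.
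\end{abstract}

\maketitle

\section{Introduction}
Let $Q=(Q_0,Q_1,h,t)$ be a finite quiver, possibly with oriented cycles, and let $R$ be a non-zero commutative ring. A module $X$ for the path algebra $RQ$ is \emph{rigid} if $\Ext^1_{RQ}(X,X)=0$, and it is a \emph{lattice} if it is finitely generated projective over $R$. Rigid lattices were classified by Crawley-Boevey, for principal ideal domains in \cite{CB96} and for all $R$ in \cite{CB24}. Our aim is to remove the assumption that $X$ is a lattice, and with it the assumption that $X$ is a module.

We use \cite[Theorems A, B, C and 4.1]{CB24} in the following form. For each real Schur root $\alpha$ there is a unique rigid $\Z Q$-lattice $L_\alpha$ of rank vector $\alpha$, and its endomorphism ring is $\Z$. The groups $\Hom_{\Z Q}(L_\alpha,L_\beta)$ and $\Ext^1_{\Z Q}(L_\alpha,L_\beta)$ are free, of ranks denoted $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$. Every rigid $RQ$-lattice is a finite direct sum $\bigoplus_\alpha L_\alpha\otimes_\Z P_\alpha$, for finitely generated projective $R$-modules $P_\alpha$ which are unique up to isomorphism. (In \cite{CB24} the ranks are taken to be constant. One reduces to that case by writing $R$ as a finite product of rings.)

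We work in the derived category of $RQ$-modules, write $\Ext^i_{RQ}(X,Y)=\Hom(X,Y[i])$, and call a complex $X$ \emph{rigid} if $\Ext^1_{RQ}(X,X)=0$. We say that $X$ is \emph{finite} if $\bigoplus_n H^n(X)$ is a finitely generated $R$-module. Thus if $R$ is noetherian and $Q$ has no oriented cycles, the finite complexes form the category $D^b(\operatorname{mod} RQ)$. We say that $X$ is \emph{standard} if it is rigid and has a decomposition
\begin{equation}\label{e:standard}
X\cong\bigoplus_{\alpha,n}\,(L_\alpha\otimes_\Z P_{\alpha,n})[n],
\end{equation}
where $\alpha$ runs through the real Schur roots, $n\in\Z$, and the $P_{\alpha,n}$ are finitely generated projective $R$-modules, almost all zero. Standard complexes are completely understood (Lemma~\ref{l:standard}). The $P_{\alpha,n}$ are unique up to isomorphism, and a sum of this shape is rigid if and only if, whenever $P_{\alpha,m}\otimes_R P_{\beta,n}\neq0$, one has
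\begin{equation}\label{e:compatible}
\ext(\alpha,\beta)=0\ \text{ if } m=n,\qquad \hom(\alpha,\beta)=0\ \text{ if } m=n+1.
\end{equation}
Our main result is as follows.

\begin{theorema}
If $R$ is a regular noetherian ring, then every finite rigid complex of $RQ$-modules is standard. In particular, a rigid $RQ$-module which is finitely generated over $R$ is a lattice.
\end{theorema}

There is no restriction on dimension, characteristic or ramification. The assertion about modules was known for principal ideal domains, see \cite[Theorem 2]{CB96}. For the quiver with one vertex and no arrows it is a theorem of Jothilingam \cite{J}, which depends on the rigidity of Tor, due to Auslander \cite{Au} and Lichtenbaum \cite{Li}. To prove Theorem~A we pull $X$ back along the two projections of a completed product of $\Spec R$ with itself, and extend the identity map away from the diagonal. For ramified $R$ the diagonal is not cut out by a regular sequence. We get round this by adapting to complexes Lichtenbaum's use of partial Euler characteristics, together with Hochster's invariant $\theta$ \cite{Ho}, whose role in rigidity questions was brought out by Dao \cite{D}.

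Recall that a noetherian ring is \emph{locally a complete intersection} if its completion at each maximal ideal is the quotient of a regular local ring by a regular sequence.

\begin{theoremb}
If $R$ is locally a complete intersection, then every finite complex $X$ of $RQ$-modules with $\Ext^1_{RQ}(X,X)=\Ext^2_{RQ}(X,X)=0$ is standard.
\end{theoremb}

This is deduced from Theorem~A by the lifting method of Auslander, Ding and Solberg \cite{ADS}, which was applied to complexes by Yoshino \cite{Y}.

For a general ring $R$, we say that $X$ is \emph{$R$-perfect} if, as a complex of $R$-modules, it is quasi-isomorphic to a bounded complex of finitely generated projective modules. Given a homomorphism $R\to S$ we write $X^S=S\otimes^{\mathbf L}_R X$.

\begin{theoremc}
Let $R$ be any commutative ring. An $R$-perfect complex $X$ of $RQ$-modules is standard if and only if $X^{R/\m}$ is rigid for every maximal ideal $\m$. This is the case if $\Ext^i_{RQ}(X,X)=0$ for all $i>0$.
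\end{theoremc}

It follows that if $Q$ has no oriented cycles and $\Spec R$ is connected, then the poset of silting complexes for $RQ$ does not depend on $R$ (Theorem~\ref{t:silting}). Iyama and Kimura \cite{IK} proved this for two-term complexes and noetherian $R$. Over complete local noetherian rings, silting complexes of any length are compared with their reductions by Gnedin \cite{G} and Fushimi \cite{F}, and the local step in our proof of Theorem~C is a lifting argument of the same kind.

The hypotheses are needed even for the quiver with one vertex and no arrows. Over $\Z$ the module $\mathbb{Q}$ is rigid, so one cannot omit finiteness. Over $R=k[[x,y]]/(xy)$, with $k$ a field, the module $R/(x)$ is rigid. So is the perfect complex $R\xrightarrow{x}R\xrightarrow{y}R$, since $ya+xb=0$ forces $a\in(x)$ and $b\in(y)$. Thus one cannot omit $\Ext^2$ from Theorem~B. Nor does that theorem extend to Gorenstein rings, by \cite[Theorem 3.1]{BM}. Finally let $R$ be artinian local and not Gorenstein, and let $\omega$ be the injective envelope of the residue field. Then $\omega$ has no self-extensions of positive degree but is not projective, so perfectness is needed in Theorem~C. Given $n\ge1$, let $F$ be the part of the minimal free resolution of $\omega$ in degrees $-n,\dots,0$. It is not standard, but the triangle $H^{-n}(F)[n]\to F\to\omega\to{}$ shows that $\Ext^i_R(F,F)=0$ for all positive $i\neq n$. Thus no degree can be left out of the last condition in Theorem~C.

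We do not determine all the rings which satisfy the conclusion of Theorem~A. For modules, regularity is not necessary: Heng and Pfeifer \cite{HP} have shown, by a different method, that finitely generated rigid modules are lattices when $Q$ has no oriented cycles and $R=k[\epsilon]/(\epsilon^n)$, with $k$ an algebraically closed field containing a primitive $n$th root of unity.

\section{Commutative rings}
Complexes are graded cohomologically, and $\ell$ denotes length. The words finite and perfect apply to complexes of modules over a commutative ring as above.

\begin{lemma}\label{l:nakayama}
Let $E$ be a perfect complex of $R$-modules.
\begin{itemize}
\item[(i)] If $R$ is local with residue field $k$ and $H^j(E^k)=0$, then $H^j(E)=0$ and the map $H^{j-1}(E)\to H^{j-1}(E^k)$ is onto. In particular $E^k=0$ implies $E=0$.
\item[(ii)] If $H^j(E)_\m$ is free over $R_\m$ for all $j$ and all maximal ideals $\m$, then each $H^j(E)$ is finitely generated projective.
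\end{itemize}
\end{lemma}

\begin{proof}
(i) Represent $E$ by a bounded complex of finitely generated free modules whose differential vanishes modulo the maximal ideal. Its term in degree $j$ is then zero, and both assertions follow. (ii) The highest non-zero cohomology module is finitely presented and locally free, hence projective. It therefore splits off from $E$, and we use induction.
\end{proof}

For an element $z$ of a commutative ring $A$, let $K(z)$ be the complex $A\xrightarrow{z}A$ in degrees $-1,0$, and for a complex $C$ put $K(z_1,\dots,z_n;C)=K(z_1)\otimes_A\dots\otimes_A K(z_n)\otimes_A C$. There are natural exact sequences
\begin{equation}\label{e:koszul}
0\to H^j(C)/zH^j(C)\to H^jK(z;C)\to (0:_{H^{j+1}(C)}z)\to0.
\end{equation}
If $K$ is a finite complex such that $H^j(K)$ has finite length for all $j\le0$, we define
\[
\chi(K)=\sum_{j\le0}(-1)^j\ell(H^j(K)).
\]
When $C$ is a module placed in degree 1, the next lemma is the classical positivity of the first partial Euler characteristic, compare \cite{Li}.

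\begin{lemma}\label{l:positive}
Let $A$ be a noetherian local ring, let $C$ be a finite complex with $H^j(C)=0$ for $j\le0$, and let $K=K(z_1,\dots,z_n;C)$. Suppose that $H^j(K)$ has finite length for $j\le0$.
\begin{itemize}
\item[(i)] $\chi(K)\ge0$.
\item[(ii)] If $\chi(K)=0$, then $H^0(K)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use induction on $n$, the case $n=0$ being trivial. We may assume that $z=z_n$ is not a unit, for otherwise $K$ is acyclic. Put $K'=K(z_1,\dots,z_{n-1};C)$ and $M^j=H^j(K')$. By \eqref{e:koszul}, $M^j/zM^j$ has finite length for $j\le0$, and $(0:_{M^j}z)$ has finite length for $j\le1$.

If $M$ is finitely generated and $M/zM$ has finite length, then the support of $M$ contains only finitely many non-maximal primes $\p$, and they satisfy $\dim A/\p=1$ and $z\notin\p$. Summing over them,
\[
\ell(M/zM)-\ell(0:_Mz)=\sum_\p\ell_{A_\p}(M_\p)\,\ell(A/(\p+zA)),
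\]
since both sides are additive in $M$ and they agree on the modules $A/\p$ and on the residue field. Applying this to the $M^j$ with $j\le0$ and using \eqref{e:koszul}, we obtain
\[
\chi(K)=\ell(0:_{M^1}z)+\sum_\p\chi(K'_\p)\,\ell(A/(\p+zA)),
\]
where $\p$ runs through the non-maximal primes in the supports of these modules. By induction each $\chi(K'_\p)\ge0$.

(ii) For a tuple $a=(a_1,\dots,a_n)$ of positive integers let $K_a=K(z_1^{a_1},\dots,z_n^{a_n};C)$. There is a map $K(z^{m+1})\to K(z^m)$, given by the identity in degree 0 and by $z$ in degree $-1$, and its fibre is $K(z)$. Thus if $a_i\ge2$ there is a triangle $K_{a''}\to K_a\to K_{a'}\to{}$, where $a'$ and $a''$ are obtained from $a$ by replacing $a_i$ by $a_i-1$ and by $1$ respectively. By induction on $\sum a_i$, it shows that $\chi(K_a)$ is defined, and that
\[
\chi(K_a)=\chi(K_{a''})+\chi(K_{a'})-\ell\bigl(\Ima(H^0(K_{a'})\to H^1(K_{a''}))\bigr).
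\]
The left hand side is non-negative by (i). A second induction on $\sum a_i$ now shows that $\chi(K_a)=0$ and that $H^0(K_a)\to H^0(K_{a'})$ is onto. Hence $H^0(K_a)\to H^0(K)$ is onto for all $a$.

It remains to find $a$ for which this map is zero, and this can be done without any hypothesis on $\chi$ or on lengths. For $n=0$ we have $H^0(C)=0$. For $n>0$, choose by induction $b=(a_1,\dots,a_{n-1})$ such that $K'_b\to K'$ induces zero on $H^0$. Choose $a_n$ so that $z_n^{a_n-1}$ kills the $z_n$-power torsion submodule of $H^1(K'_b)$. By \eqref{e:koszul}, the image of $H^0(K_a)\to H^0K(z_n;K'_b)$ lies in the submodule $H^0(K'_b)/z_nH^0(K'_b)$, and this submodule maps to zero in $H^0(K)$.
\end{proof}

For the rest of this section, $A$ is a noetherian local ring, $\mathbf z=(z_1,\dots,z_n)$ is a regular sequence in its maximal ideal, and $g\in(\mathbf z)$ is a non-zero-divisor. We put
\[
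B=A/(g),\qquad R=A/(\mathbf z)=B/(\mathbf z).
\]
The complex $K(\mathbf z;B)$ computes $R\otimes_A^{\mathbf L}B$, so its cohomology is $R$ in degrees $-1$ and $0$, and zero elsewhere. Thus there is a triangle $R[1]\to K(\mathbf z;B)\to R\to R[2]$ of complexes of $B$-modules. Tensoring with a finite complex $C$ of $B$-modules, and writing $C^R=R\otimes_B^{\mathbf L}C$, we get a natural long exact sequence
\begin{equation}\label{e:long}
\cdots\to H^jK(\mathbf z;C)\to H^j(C^R)\to H^{j+2}(C^R)\to H^{j+1}K(\mathbf z;C)\to\cdots.
\end{equation}
In particular $H^j(C^R)\cong H^{j+2}(C^R)$ for $j\ll0$. We call $C$ \emph{admissible} if these modules have finite length for $j\ll0$. This holds if $C_\q$ is perfect for every non-maximal prime $\q$ of $B$ containing $\mathbf z$. For admissible $C$ we define, following Hochster \cite{Ho},
\[
\theta(C)=\ell(H^{-2i}(C^R))-\ell(H^{-2i+1}(C^R))\qquad(i\gg0).
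\]

\begin{lemma}\label{l:theta}
With this notation the following hold.
\begin{itemize}
\item[(i)] $\theta$ is additive on triangles of admissible complexes, and is zero on perfect complexes.
\item[(ii)] If $M$ is a finitely generated $B$-module such that $M/(\mathbf z)M$ has finite length and $\dim M<n$, then $M$ is admissible and $\theta(M)=0$.
\item[(iii)] Let $C$ be a finite complex such that, for all $j\le0$, $H^j(C)=0$ and $H^j(C^R)$ has finite length. If $\theta(C)=0$ and $H^1(C^R)=0$, then $H^0(C^R)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The long exact cohomology sequence obtained by tensoring a triangle with $R$ is, up to signs, periodic in degrees $j\ll0$. The alternating sum of the lengths in one period is therefore zero. If $C$ is perfect then $C^R$ is bounded.

For the other parts put $a_j=\ell(H^jK(\mathbf z;C))$ and $b_j=\ell(H^j(C^R))$. Suppose that $b_j$ is finite for $j\le s+1$ and that $b_{s+2}=0$. The part of \eqref{e:long} running from $H^{-2i}K(\mathbf z;C)=0$, with $i\gg0$, to $H^{s+2}(C^R)=0$ gives $\sum_{j=-2i}^s(-1)^j(a_j-b_j+b_{j+2})=0$. That is,
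\begin{equation}\label{e:count}
\theta(C)=\sum_{j\le s}(-1)^ja_j+(-1)^{s+1}b_{s+1}.
\end{equation}

(ii) All cohomology modules of $M^R$ have finite length. By \eqref{e:count} with $s=0$, $\theta(M)$ is the Euler characteristic of $K(\mathbf z;M)$. Since $\dim M<n$, this is zero by a theorem of Serre \cite[Theorem 4.7.6]{BH}.

(iii) By \eqref{e:count} with $s=-1$ we have $\chi(K(\mathbf z;C))=a_0-b_0$. As $H^1(C^R)=0$, the sequence \eqref{e:long} embeds $H^0K(\mathbf z;C)$ in $H^0(C^R)$, so $a_0\le b_0$. Now Lemma~\ref{l:positive}(i) gives $a_0=b_0$, and Lemma~\ref{l:positive}(ii) gives $a_0=0$.
\end{proof}

\section{Complexes}
Now $R$ is again an arbitrary commutative ring. Let $e_i$ denote the trivial path at the vertex $i$. For every $RQ$-module $X$, and hence for every complex, there is a natural exact sequence
\begin{equation}\label{e:resolution}
0\to\bigoplus_{a\in Q_1}RQe_{h(a)}\otimes_Re_{t(a)}X\to\bigoplus_{i\in Q_0}RQe_i\otimes_Re_iX\to X\to0,
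\end{equation}
see the proof of \cite[Lemma 3.1]{CB24}. Since $RQe_i$ is free over $R$, it gives a triangle
\begin{equation}\label{e:triangle}
\RHom_{RQ}(X,Y)\to\bigoplus_{i\in Q_0}\RHom_R(e_iX,e_iY)\to\bigoplus_{a\in Q_1}\RHom_R(e_{t(a)}X,e_{h(a)}Y)\to{}.
\end{equation}

\begin{lemma}\label{l:basic}
Let $X$ and $Y$ be complexes of $RQ$-modules.
\begin{itemize}
\item[(i)] If $X$ and $Y$ are $R$-perfect, then $\RHom_{RQ}(X,Y)$ is a perfect complex of $R$-modules, and $\RHom_{RQ}(X,Y)^S\cong\RHom_{SQ}(X^S,Y^S)$ for every homomorphism $R\to S$.
\item[(ii)] If $R$ is noetherian and $X$ and $Y$ are finite, then the $R$-modules $\Ext^i_{RQ}(X,Y)$ are finitely generated, and their formation commutes with flat base change.
\item[(iii)] If $X$ is bounded and all $H^n(X)$ are lattices, then $X\cong\bigoplus_nH^n(X)[-n]$.
\item[(iv)] If $N$ and $N'$ are perfect complexes of $R$-modules and $D=\RHom_R(N,N')$, then
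\[
\RHom_{RQ}(L_\alpha\otimes_\Z N,L_\beta\otimes_\Z N')\cong D^{\hom(\alpha,\beta)}\oplus D[-1]^{\ext(\alpha,\beta)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{e:triangle} and the corresponding facts for complexes of $R$-modules. By \eqref{e:resolution}, a lattice has a resolution of length one by finitely generated projective $RQ$-modules. This gives (iii). It also identifies the left hand side of (iv) with $\RHom_{\Z Q}(L_\alpha,L_\beta)\otimes^{\mathbf L}_\Z D$, and the first factor here is isomorphic to $\Z^{\hom(\alpha,\beta)}\oplus\Z[-1]^{\ext(\alpha,\beta)}$.
\end{proof}

\begin{lemma}\label{l:standard}
\begin{itemize}
\item[(i)] A direct sum of the form \eqref{e:standard} is rigid if and only if it satisfies \eqref{e:compatible}, and in this case it determines the $P_{\alpha,n}$ up to isomorphism.
\item[(ii)] If $X$ is standard, then so is $X^S$ for every homomorphism $R\to S$.
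\item[(iii)] A bounded rigid complex whose cohomology modules are lattices is standard.
\end{itemize}
\end{lemma}

\begin{proof}
For finitely generated projective $P$ and $P'$, the modules $\Hom_R(P,P')$ and $P\otimes_RP'$ have the same support. Thus the criterion in (i) follows from Lemma~\ref{l:basic}(iv), and it implies (ii). The uniqueness in (i) comes from the classification of rigid lattices, applied to $H^{-n}(X)$. Part (iii) follows from that classification and Lemma~\ref{l:basic}(iii).
\end{proof}

\begin{lemma}\label{l:local}
Let $R$ be local with residue field $k$. If $X$ is $R$-perfect and $X^k$ is rigid, then all $H^n(X)$ are lattices.
\end{lemma}

\begin{proof}
Choose bases for the representation $H^n(X^k)$ and lift its matrices to $R$. This gives a lattice $Y_n$. Put $Y=\bigoplus_nY_n[-n]$. By Lemma~\ref{l:basic}(iii) there is an isomorphism $Y^k\to X^k$. The perfect complex $E=\RHom_{RQ}(Y,X)$ has $H^1(E^k)\cong\Ext^1_{kQ}(X^k,X^k)=0$, so by Lemma~\ref{l:nakayama}(i) this isomorphism lifts to a morphism $Y\to X$. Its cone is $R$-perfect and becomes zero over $k$, so it is zero.
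\end{proof}

The next lemma is the one-dimensional case of Theorem~A. For modules, compare \cite[Theorem 2]{CB96}.

\begin{lemma}\label{l:dvr}
If $R$ is a discrete valuation ring and $X$ is a finite rigid complex, then all $H^n(X)$ are lattices.
\end{lemma}

\begin{proof}
By \eqref{e:triangle}, $\Ext^p_{RQ}$ vanishes on pairs of modules for $p\ge3$. Hence in the spectral sequence
\[
E_2^{p,q}=\bigoplus_n\Ext^p_{RQ}(H^n(X),H^{n+q}(X))\ \Longrightarrow\ \Ext^{p+q}_{RQ}(X,X)
\]
we have $E_2^{1,0}=E_\infty^{1,0}$. Thus each module $M=H^n(X)$ is rigid.

Let $T$ be the $R$-torsion submodule of $M$. Then $M/T$ is a lattice, so $\Ext^2_{RQ}(M/T,M)=0$, and therefore $\Ext^1_{RQ}(T,M)$ is a quotient of $\Ext^1_{RQ}(M,M)=0$. Since $\Hom_{RQ}(T,M/T)=0$, it follows that $\Ext^1_{RQ}(T,T)=0$. For $R$-modules $U,U'$ of finite length, $\Hom_R(U,U')$ and $\Ext^1_R(U,U')$ have the same length. So \eqref{e:triangle} gives
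\[
\ell(\Hom_{RQ}(T,T))+\ell(\Ext^2_{RQ}(T,T))=\ell(\Ext^1_{RQ}(T,T))=0,
\]
and $T=0$.
\end{proof}

We shall use the following consequence of \cite[Corollary 4.2]{HR}, which also appears in the proof of \cite[Theorem C]{CB24}.
\begin{itemize}
\item[$(*)$] Distinct real Schur roots $\alpha_1,\dots,\alpha_r$ with $\ext(\alpha_i,\alpha_j)=0$ for all $i,j$ can be renumbered so that $\hom(\alpha_i,\alpha_j)=0$ for $i>j$.
\end{itemize}

Suppose that $R$ is regular local of positive dimension, so that the finite complexes are the $R$-perfect ones. We call a finite complex $Y$ \emph{good} if $Y_\p$ is standard for all non-maximal primes $\p$. Its \emph{size} is the rank of the $R$-module $\bigoplus_nH^n(Y)$. A good complex of size zero vanishes at all non-maximal primes. We call $Y$ \emph{elementary} if $Y\cong(L_\alpha\otimes_\Z N)[n]$ for some $\alpha$ and $n$, where $N$ is a perfect complex of $R$-modules such that $N_\p$ is isomorphic to a free module in degree 0 for all non-maximal $\p$. Elementary complexes are good.

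\begin{lemma}\label{l:devissage}
Let $R$ be regular local of positive dimension, and let $Y$ be a good complex of positive size. There is a triangle $Y'\to Y\to Y''\to Y'[1]$ in which $Y'$ is elementary, $Y''$ is good of smaller size than $Y$, and the last map becomes zero on localizing at any non-maximal prime.
\end{lemma}

\begin{proof}
For non-maximal $\p$ we have $Y_\p\cong\bigoplus_{\beta,n'}(L_\beta\otimes_\Z R_\p^{m(\beta,n')})[n']$. The multiplicities $m(\beta,n')$ are independent of $\p$, by uniqueness over the quotient field of $R$. Let $n$ be maximal such that some $m(\beta,n)$ is non-zero. By $(*)$ there is $\alpha$ with $m(\alpha,n)\ne0$ and $\hom(\alpha,\beta)=0$ for all $\beta\neq\alpha$ with $m(\beta,n)\neq0$. Put
\[
N=\tau_{\le0}\RHom_{RQ}((L_\alpha\otimes_\Z R)[n],Y),
\]
a perfect complex since $R$ is regular. By Lemma~\ref{l:basic}(iv) and the choice of $n$ and $\alpha$, only the summand of $Y_\p$ indexed by $(\alpha,n)$ contributes to $N_\p$, and it contributes $R_\p^{m(\alpha,n)}$ in degree~0. Thus $Y'=(L_\alpha\otimes_\Z N)[n]$ is elementary, and the evaluation map $Y'\to Y$ localizes at $\p$ to the inclusion of that summand. We take $Y''$ to be its cone.
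\end{proof}

Lastly we need a version for quivers of the lifting theorem of \cite{ADS,Y}.

\begin{lemma}\label{l:lift}
Let $S$ be a complete noetherian local ring, let $f$ be a non-zero-divisor in its maximal ideal, and let $R=S/(f)$. If $X$ is a finite complex of $RQ$-modules with $\Ext^2_{RQ}(X,X)=0$, then $X\cong(X')^R$ for some finite complex $X'$ of $SQ$-modules.
\end{lemma}

\begin{proof}
Resolve each $e_iX$ by a bounded above complex $F_i$ of finitely generated free $R$-modules. Choose chain maps $\phi_a:F_{t(a)}\to F_{h(a)}$ which lift the actions of the arrows up to homotopy. This defines a complex $F$ of $RQ$-modules. By \eqref{e:resolution}, $F$ and $X$ are cones of isomorphic morphisms in the derived category, so $F\cong X$. Write $\partial$ for the differentials and $[\ ,\ ]$ for the graded commutator. By \eqref{e:resolution} again, $\Ext^*_{RQ}(X,X)$ is the cohomology of the complex
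\[
\mathcal H^j=\bigoplus_i\Hom_R^j(F_i,F_i)\oplus\bigoplus_a\Hom_R^{j-1}(F_{t(a)},F_{h(a)}),\qquad
\delta(u,v)=([\partial,u],\ u\phi-\phi u-[\partial,v]),
\]
where $\Hom^j$ denotes graded maps of degree $j$, and $u\phi-\phi u$ has components $u_{h(a)}\phi_a-\phi_au_{t(a)}$.

Lift the matrices of $\partial$ and $\phi$ to $S$, keeping the same notation. Suppose that for some $n\ge1$ we have $\partial^2=f^nu$ and $\partial\phi-\phi\partial=f^nv$; initially this holds with $n=1$. Since $f$ is a non-zero-divisor, $[\partial,u]=0$ and $[\partial,v]=u\phi-\phi u$. Thus modulo $f$ the pair $(u,v)$ is a cocycle in $\mathcal H^2$. By hypothesis there are matrices $u',v'$ over $S$ with $(u,v)\equiv\delta(u',v')$ modulo $f$. On replacing $\partial$ by $\partial-f^nu'$ and $\phi$ by $\phi+f^nv'$, both $\partial^2$ and $\partial\phi-\phi\partial$ become divisible by $f^{n+1}$.

As $S$ is complete, this process converges. The limit is a bounded above complex $X'$ of $SQ$-modules, with terms finitely generated free over $S$, such that $X'/fX'=F$. Since $H^j(X')/fH^j(X')$ embeds in $H^j(F)$, Nakayama's Lemma shows that $X'$ is finite.
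\end{proof}

\section{Proofs of the theorems}
We begin with Theorem C, since it is used for the other two.

\begin{proof}[Proof of Theorem C]
If $X$ is standard, then each $X^{R/\m}$ is rigid by Lemma~\ref{l:standard}(ii). Conversely suppose that each $X^{R/\m}$ is rigid, and let $E=\RHom_{RQ}(X,X)$. By Lemmas~\ref{l:basic}(i) and~\ref{l:nakayama}(i) we have $H^1(E)_\m=0$ for all $\m$, so $X$ is rigid. By Lemma~\ref{l:local} each $H^n(X)_\m$ is free over $R_\m$, so the $H^n(X)$ are lattices by Lemma~\ref{l:nakayama}(ii). Hence $X$ is standard by Lemma~\ref{l:standard}(iii).

If $E$ has no cohomology in positive degrees, then neither has $E^{R/\m}$, by right exactness of the tensor product. In particular $X^{R/\m}$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $X$ be finite and rigid. By Lemma~\ref{l:standard}(iii) it is enough to show that the $H^n(X)$ are projective over $R$. This can be checked after localizing and completing, and these operations preserve rigidity by Lemma~\ref{l:basic}(ii). So we may suppose that $R$ is a complete regular local ring, with maximal ideal $\m$ and residue field $k$, and we argue by induction on $d=\dim R$. The case $d=0$ is trivial and the case $d=1$ is Lemma~\ref{l:dvr}. Let $d\ge2$. Then $X$ is good by induction, and by Theorem~C it suffices to prove that $X^k$ is rigid.

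By the Cohen structure theorem \cite[\S29]{M} we can write
\[
R=V[[x_1,\dots,x_d]]/(f),
\]
where $V$ is a complete discrete valuation ring with residue field $k$, whose uniformizer $\pi$ is non-zero in $R$. Indeed, if $R$ does not contain a field, we take $V$ to be a coefficient ring and map the $x_i$ to generators of $\m$. The kernel is a prime of height one, so is principal. If $R$ contains a field, then $R=k[[x_1,\dots,x_d]]$, and we take $V=k[[\pi]]$ and $f=\pi-x_1$.

Put $A=R[[y_1,\dots,y_d]]$, $z_i=y_i-x_i$ and $g=f(y_1,\dots,y_d)$. Then $\mathbf z$ is a regular sequence in the domain $A$, with $A/(\mathbf z)=R$, and $0\neq g\in(\mathbf z)$. Thus Lemma~\ref{l:theta} applies, with $n=d$, to
\[
B=A/(g)=V[[x,y]]/(f(x),f(y)).
\]
There are homomorphisms $p,q:R\to B$ of $V$-algebras with $p(x_i)=x_i$ and $q(x_i)=y_i$, and both are sections of $B\to R$. We write $p^*$ and $q^*$ for derived base change along them. Let $W$ be the set of primes of $B$ which contain neither $p(\m)$ nor $q(\m)$.

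The rings $B/p(\m)B$ and $B/q(\m)B$ are isomorphic to $R/\pi R$, so the complement of $W$ has dimension $d-1$. Moreover every non-maximal prime of $B$ which contains $\mathbf z$ belongs to $W$. It follows that a finitely generated $B$-module $M$ which is free at all primes in $W$ is admissible, and by Lemma~\ref{l:theta}(ii) that
\begin{equation}\label{e:small}
\theta(M)=0\quad\text{if $M$ vanishes at all primes in $W$.}
\end{equation}
For good complexes $Y_1$ and $Y_2$ define
\[
C(Y_1,Y_2)=\RHom_{BQ}(p^*Y_1,q^*Y_2),
\]
a perfect complex of $B$-modules. If $\q\in W$, then $p^{-1}(\q)$ and $q^{-1}(\q)$ are non-maximal, so $(p^*Y_1)_\q$ and $(q^*Y_2)_\q$ are standard by Lemma~\ref{l:standard}(ii). Hence by Lemma~\ref{l:basic}(iv), $C(Y_1,Y_2)_\q$ is a direct sum of shifts of free modules. In particular the modules $H^jC(Y_1,Y_2)$ are admissible.

\smallskip
\emph{Step 1. We have $\theta(H^jC(Y_1,Y_2))=0$ for all $j$ and all good $Y_1,Y_2$.}
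A triangle $Y'\to Y_1\to Y''\to{}$ as in Lemma~\ref{l:devissage} gives exact sequences
\[
0\to I\to H^jC(Y'',Y_2)\to H^jC(Y_1,Y_2)\to H^jC(Y',Y_2)\to I'\to0,
\]
where $I$ and $I'$ are the images of connecting maps, and so vanish on $W$. By \eqref{e:small} and Lemma~\ref{l:theta}(i), the assertion for $(Y_1,Y_2)$ follows from the assertions for $(Y',Y_2)$ and $(Y'',Y_2)$. The same reasoning applies in the second variable. By induction on size, we may thus assume that each of $Y_1$ and $Y_2$ is elementary or has size zero.

If one of them has size zero, then $C(Y_1,Y_2)$ vanishes on $W$, and we are done by \eqref{e:small}. Otherwise $Y_i$ is a shift of $L_{\alpha_i}\otimes_\Z N_i$, with $N_i$ as in the definition of an elementary complex. By Lemma~\ref{l:basic}(iv), $C(Y_1,Y_2)$ is a direct sum of shifts of the perfect complex $D=\RHom_B(p^*N_1,q^*N_2)$. At each prime in $W$ this complex is a free module in degree 0. So $\theta(H^j(D))=0$ for $j\neq0$ by \eqref{e:small}, and then
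\[
\theta(H^0(D))=\sum_j(-1)^j\theta(H^j(D))=\theta(D)=0
\]
by Lemma~\ref{l:theta}(i). This completes the step.

\smallskip
\emph{Step 2. There is an isomorphism $p^*X\cong q^*X$.}
Let $E=C(X,X)$ and $C=\tau_{\ge1}E$. By Lemma~\ref{l:basic}(i) we have $E^R\cong\RHom_{RQ}(X,X)$, so $H^1(E^R)=0$. The complex $(\tau_{\le0}E)^R$ has no cohomology in positive degrees, and its cohomology in degree zero is $H^0(E)/(\mathbf z)H^0(E)$. Hence the triangle $\tau_{\le0}E\to E\to C\to{}$ shows that $H^1(C^R)=0$, and gives an exact sequence
\[
H^0(E)\to H^0(E^R)\to H^0(C^R)\to0.
\]
If $\q$ is a non-maximal prime containing $\mathbf z$, then $\q\in W$, so $C_\q$ is a direct sum of free modules placed in positive degrees. Therefore $H^j(C^R)$ has finite length for $j\le0$. Also $\theta(C)=\sum_{j\ge1}(-1)^j\theta(H^j(E))=0$ by Step~1. Thus Lemma~\ref{l:theta}(iii) applies, and $H^0(C^R)=0$.

It follows that the identity of $X$, an element of $H^0(E^R)$, lifts to a morphism $p^*X\to q^*X$. Its cone is $B$-perfect and becomes zero over $R$, so it is zero by Lemma~\ref{l:nakayama}(i).

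\smallskip
\emph{Step 3. The complex $X^k$ is rigid.}
Let $S=B/q(\m)B$. The map $R\to S$ induced by $p$ identifies $S$ with $R/\pi R$, while the map induced by $q$ factors through $k$. Thus Step~2 gives $X^{R/\pi R}\cong(X^k)^{R/\pi R}$. As $d\ge2$, there is a non-maximal prime $\p$ of $R$ containing $\pi$. If $\kappa$ is its residue field, then $X^\kappa\cong\kappa\otimes_kX^k$. Now $X^\kappa$ is rigid, because $X_\p$ is standard. Hence $\kappa\otimes_k\Ext^1_{kQ}(X^k,X^k)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
As in the last proof, we may assume that $R$ is complete local. Then $R=T/(f_1,\dots,f_c)$, with $T$ a complete regular local ring and $f_1,\dots,f_c$ a regular sequence. We use induction on $c$. The case $c=0$ is covered by Theorem~A. If $c>0$, let $S=T/(f_1,\dots,f_{c-1})$ and $f=f_c$. By Lemma~\ref{l:lift} we have $X\cong(X')^R$ for a finite complex $X'$ of $SQ$-modules. The triangle $X'\xrightarrow{f}X'\to X\to{}$ gives injections
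\[
\Ext^i_{SQ}(X',X')/f\Ext^i_{SQ}(X',X')\hookrightarrow\Ext^i_{SQ}(X',X)\cong\Ext^i_{RQ}(X,X).
\]
By Lemma~\ref{l:basic}(ii) and Nakayama's Lemma, $\Ext^i_{SQ}(X',X')=0$ for $i=1,2$. So $X'$ is standard by induction, and $X$ is standard by Lemma~\ref{l:standard}(ii).
\end{proof}

We end with the application to silting theory. Suppose that $Q$ has no oriented cycles, so that by \eqref{e:resolution} the $R$-perfect complexes are the perfect complexes of $RQ$-modules. For such complexes write $X\ge Y$ if $\Ext^i_{RQ}(X,Y)=0$ for all $i>0$. Recall that $X$ is \emph{presilting} if $X\ge X$, and is \emph{silting} if in addition the thick subcategory it generates contains $RQ$. We regard $X$ and $Y$ as equivalent if $\add X=\add Y$.

For finite sets $\Sigma,\Sigma'$ of pairs consisting of a real Schur root and an integer, write $\Sigma\ge\Sigma'$ if for all $(\alpha,m)\in\Sigma$ and $(\beta,n)\in\Sigma'$ we have $\ext(\alpha,\beta)=0$ when $m\ge n$, and $\hom(\alpha,\beta)=0$ when $m>n$. Put $X_\Sigma=\bigoplus_{(\alpha,n)\in\Sigma}(L_\alpha\otimes_\Z R)[n]$.

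\begin{theorem}\label{t:silting}
Let $Q$ have no oriented cycles, and let $R$ be any commutative ring with connected spectrum. Then $\Sigma\mapsto X_\Sigma$ is a bijection from the finite sets $\Sigma$ with $\Sigma\ge\Sigma$ to the equivalence classes of presilting complexes for $RQ$. We have $X_\Sigma\ge X_{\Sigma'}$ if and only if $\Sigma\ge\Sigma'$, and a presilting complex $X_\Sigma$ is silting if and only if $|\Sigma|=|Q_0|$.
\end{theorem}

\begin{proof}
The assertion about $\ge$ is immediate from Lemma~\ref{l:basic}(iv). By Theorem~C a presilting complex $X$ has a decomposition \eqref{e:standard}. Each non-zero $P_{\alpha,n}$ has constant positive rank, so $\add P_{\alpha,n}=\add R$. Hence $X$ is equivalent to some $X_\Sigma$. The set $\Sigma$ is determined by $\add X$, as one sees by passing to an algebraically closed field $k$ and using the Krull--Schmidt theorem.

If $X_\Sigma$ is silting, then so is $X_\Sigma^k$. Its indecomposable summands then give a basis of the Grothendieck group of $kQ$ by \cite[Theorem 2.27]{AI}, so $|\Sigma|=|Q_0|$.

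Conversely suppose that $\Sigma\ge\Sigma$ and $|\Sigma|=|Q_0|=r$. List the elements $(\alpha_i,n_i)$ of $\Sigma$ with $n_1\le\dots\le n_r$, using $(*)$ to break ties. Then the lattices $X_i=L_{\alpha_i}\otimes_\Z R$ satisfy $\RHom_{RQ}(X_i,X_j)=0$ for $i>j$. Start with $Y=RQ$, and for $i=r,\dots,1$ in turn replace $Y$ by the cone of the evaluation map
\[
X_i\otimes_R\RHom_{RQ}(X_i,Y)\to Y.
\]
The result is an $R$-perfect complex $Y$ with $\RHom_{RQ}(X_i,Y)=0$ for all $i$. For any homomorphism $R\to k$ with $k$ an algebraically closed field, $(X_1^k,\dots,X_r^k)$ is a complete exceptional sequence, so it generates $D^b(\operatorname{mod} kQ)$ by \cite{CB93}. Thus $Y^k=0$ by Lemma~\ref{l:basic}(i), and so $Y=0$ by Lemma~\ref{l:nakayama}(i). Therefore $RQ$ lies in the thick subcategory generated by the $X_i$.
\end{proof}

\end{document}
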